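\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{float}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\title{Sharp Viscosity Thresholds for the Oscillations of the\\ Modified Chaplygin Gas in FRW Spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

This study examines when bulk viscosity removes the acoustic oscillations of a modified Chaplygin gas (MCG), $p=\gamma\rho-A/\rho^{\alpha}$, in flat Friedmann--Robertson--Walker (FRW) spacetime. The linear relativistic perturbations are treated at all wavelengths and all times. For any fluid with $p\le0\le dp/d\rho$ whose viscosity $\xi$ does not increase with density, we prove that the condition $\xi\ge\frac34H\,dp/d\rho$ leaves the power spectrum without a single zero. The constant $3/4$ is optimal. When $\gamma=0$ and viscosity supplies a fixed fraction of the pressure, the oscillations disappear if and only if this fraction is at least $3\alpha/(4+3\alpha)$. When $\gamma>0$, no constant viscosity removes them, and a mode of wavenumber $k$ changes sign a number of times that grows as $k^{3(1+\gamma)/(4+6\gamma)}$. For every expansion history with non-negative squared adiabatic sound speed, we find a critical viscosity that makes the transfer function exactly Gaussian. Finally, we obtain the largest growth that any viscosity law can give on a Chaplygin background with $1/3\le\alpha\le1$. The corresponding transfer function falls as $k^{-5/(4+3\alpha)}$, so viscosity cannot restore the missing small-scale power.

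\section{Introduction}

The accelerated expansion of the Universe \cite{riess,perl} raises the question whether dark matter and dark energy are two aspects of one fluid. The Chaplygin gas and its generalized and modified versions realize this idea at the level of the background \cite{kam,bento,ben02}. Their weak point is structure formation, since a positive squared sound speed produces oscillations in the power spectrum which are not observed \cite{sandvik}. Entropy perturbations can remove these oscillations \cite{reis}, and bulk viscosity \cite{eckart} is a natural source of such perturbations. Viscous Chaplygin backgrounds were studied in \cite{zhai,saadat,ben14}. For a purely viscous fluid, Hip\'olito-Ricaldi et al.\ \cite{hvz} found numerically that the oscillations are absent. Li and Barrow \cite{libarrow} explained this by overdamping and showed that the gravitational potential then decays rapidly. Observational and dynamical constraints followed \cite{vs,lixu,adil,moreno}. The closest analytical work is that of Blas et al.\ \cite{blas}. They solved the sub-horizon growth equation on an Einstein--de Sitter background by a confluent hypergeometric function, for pressure and viscosity terms proportional to the same power of the scale factor. Kopp et al.\ \cite{kopp} gave an exact solution, including an overdamped regime, for generalized dark matter with shear viscosity and constant parameters. Neither solution follows a fluid through the acceleration caused by its own pressure.

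The present study is motivated by the work of Thakre et al.\ \cite{thakre}, who fitted viscous MCG models with $\alpha=1/2$ and constant $\xi$ to Hubble and Pantheon data. They state that viscosity suppresses the Chaplygin oscillations, but their stability test involves only the background quantity $C_s^2=d\bar p/d\rho$. Here we establish how much viscosity is needed and how much growth can survive. The main result is the criterion $\xi\ge\frac34H\,dp/d\rho$, which holds for general functions $p(\rho)$ and $\xi(\rho)$ and has the best possible constant. For the model of \cite{thakre} we show that the oscillations can be removed when $\gamma=0$ and cannot be removed when $\gamma>0$. To our knowledge, the general criterion, the Gaussian solution for an arbitrary history, the counting law for $\gamma>0$ and the optimal bound on growth are new. Sections 2 and 3 give the field equations and their exact solutions. Section 4 contains the perturbation analysis, and Section 5 treats the Hubble and deceleration parameters. Stability and the bound on growth are discussed in Section 6, and Section 7 concludes.

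\section{Friedmann--Robertson--Walker (FRW) line element}

We set $8\pi G=c=1$ and take the flat metric
\begin{equation}
ds^2=-dt^2+a^2(t)\,d\mathbf{x}^2,\qquad a=(1+z)^{-1},\qquad H=\dot a/a .
\end{equation}
The source is a single fluid with Eckart bulk viscosity,
\begin{equation}
T_{ij}=(\rho+\bar p)u_iu_j+\bar p\,g_{ij},\qquad \bar p=p(\rho)-\xi(\rho)\,\theta,\qquad \theta=\nabla_iu^i,
\label{fluid}
\end{equation}
where $p$ and $\xi\ge0$ are smooth. In the background $\theta=3H$, and the field equations are
\begin{equation}
3H^2=\rho,\qquad \dot\rho+3H(\rho+\bar p)=0 .
\label{fried}
\end{equation}
A prime denotes $d/dN$, where $N=\ln a$, and a subscript $\rho$ denotes $d/d\rho$. We define
\begin{equation}
\epsilon=-\frac{H'}{H}=\frac32\Big(1+\frac p\rho-\eta\Big),\qquad \eta=\frac{\xi}{H},\qquad
C_s^2=\frac{d\bar p}{d\rho}=p_\rho-3H\xi_\rho-\frac\eta2 .
\label{defs}
\end{equation}
Differentiation with the help of Equation \eqref{fried} gives
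\begin{equation}
\rho'=-2\epsilon\rho,\qquad \epsilon'=\epsilon\,(2\epsilon-3-3C_s^2),\qquad \eta'=2\epsilon\,(C_s^2-p_\rho+\eta).
\label{ids}
\end{equation}
Throughout the paper we consider expanding, non-phantom solutions that begin with deceleration. This means that $\epsilon>0$ at all times and that, as $a\to0$, $\epsilon$ tends to a finite limit greater than $1$ while $\eta$ and $C_s^2$ stay bounded.

The viscous MCG is the special case
\begin{equation}
p=\gamma\rho-\frac{A}{\rho^\alpha},\qquad \xi=\xi_0\rho^m,\qquad A,\xi_0>0,\quad 0<\alpha\le1,\quad\gamma\ge0,\quad m\le0 .
\label{mcg}
\end{equation}

\section{Solution of the FRW universe}

For Equation \eqref{mcg} we put $b=A\rho^{-1-\alpha}$ and get
\begin{equation}
\eta=\sqrt3\,\xi_0\rho^{m-1/2},\qquad \epsilon=\tfrac32(1+\gamma-b-\eta),\qquad C_s^2=\gamma+\alpha b-(m+\tfrac12)\eta .
\label{mcgeps}
\end{equation}
Here $\epsilon$ is strictly increasing in $\rho$ and has one simple zero, $\rho_*=3H_*^2$. Hence every expanding solution tends to $\rho_*$. On the branch $\rho>\rho_*$ the density decreases from infinity, and the assumptions of Section 2 hold. Since $b+\eta$ is integrable at $N=-\infty$, the product $\rho a^{3(1+\gamma)}$ tends to a constant $\rho_m>0$ as $a\to0$. We single out three models.

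\medskip\noindent
Case (I): $\gamma=0$ and $m=-\alpha-\frac12$ (Model 1).

Viscosity supplies a constant fraction $\beta$ of the total pressure, and
\begin{equation}
\rho^{1+\alpha}=B+\rho_m^{1+\alpha}(1+z)^{3(1+\alpha)},\qquad B=A+\sqrt3\,\xi_0,\qquad \beta=\frac{\sqrt3\,\xi_0}{B}.
\label{gcg}
\end{equation}
At fixed $B$ and $\rho_m$ this family has a single expansion history. It joins the generalized Chaplygin gas ($\beta=0$) to the purely viscous fluid of \cite{hvz,libarrow} ($\beta=1$).

\medskip\noindent
Case (II): $\gamma=0$ and $\xi$ constant (Model 2).

\noindent
Case (III): $\gamma>0$ and $\xi$ constant (Model 3).

For the value $\alpha=1/2$ used in \cite{thakre}, both cases integrate by elementary means. Equation \eqref{fried} becomes
\begin{equation}
H'=-\frac{3F(H)}{2H^2},\qquad F(H)=(1+\gamma)H^3-\xi H^2-\frac{A}{3\sqrt3}.
\end{equation}
The cubic $F$ is negative at both of its critical points. Its roots are therefore $h_1=H_*$ and a complex conjugate pair $h_2,h_3$. Partial fractions give
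\begin{equation}
\ln(1+z)=\frac23\sum_{j=1}^3\frac{h_j\,[\ln(H-h_j)-\ln(H_0-h_j)]}{3(1+\gamma)h_j-2\xi},
\label{exact}
\end{equation}
with principal logarithms. This relation replaces the ansatz for $\rho(t)$ used in \cite{saadat,thakre}. That ansatz contains the term $\sqrt3At$ and is unbounded as $t\to\infty$, so it cannot be an exact solution.

\section{Perturbation analysis}

\subsection{Perturbation equations}

Let $\delta\rho$, $\delta\theta$ and $\delta\bar p$ be scalar perturbations of wavenumber $k$ on comoving slices. The conservation laws and the Raychaudhuri equation give the standard system (Equations (33) and (35) of \cite{hvz})
\begin{equation}
\dot{\delta\rho}+3H\delta\rho+(\rho+\bar p)\,\delta\theta=0,\qquad
\dot{\delta\theta}+2H\delta\theta+\frac{\delta\rho}{2}=\frac{k^2}{a^2}\frac{\delta\bar p}{\rho+\bar p},
\label{lin}
\end{equation}
which is valid at every wavelength. The Bardeen potential and the comoving curvature perturbation are
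$$\Phi=-\frac{a^2\delta\rho}{2k^2},\qquad \zeta=\Phi+\frac{a^2H\,\delta\theta}{k^2}.$$
In these variables Equation \eqref{lin} reads $\Phi'=-(1+\epsilon)\Phi+\epsilon\zeta$ and $\zeta'=\delta\bar p/(2\epsilon H^2)$. From Equations \eqref{fluid} and \eqref{defs},
$$\delta\bar p=\Big(C_s^2+\frac\eta2\Big)\delta\rho-\xi\,\delta\theta=-\frac{k^2}{a^2}\,(2C_s^2\Phi+\eta\zeta).$$
With $Y=a\Phi/H$ we get
\begin{equation}
Y'=y'\zeta,\qquad \zeta'=-k^2(QY+\mu\zeta),
\label{Y}
\end{equation}
where
\begin{equation}
y=\int_{-\infty}^N\frac{\epsilon a}{H}\,dN,\qquad Q=\frac{C_s^2}{\epsilon a^3H},\qquad \mu=\frac{\eta}{2\epsilon a^2H^2}.
\end{equation}
For $k=0$ the growing mode is $\zeta=1$, $Y=y$. Its potential $\phi=Hy/a$ obeys $\phi'=\epsilon-(1+\epsilon)\phi$.

The transfer function $T=Y/y=\Phi/\phi$ compares a mode with this scale-independent growth. The power spectrum of the density is $T^2$ times the spectrum of a fluid with the same background and no pressure gradients. Setting $U=Y-y\zeta$, we have
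\begin{equation}
T'=-PU,\qquad U'=k^2(GT-\mu U),
\label{T}
\end{equation}
where
\begin{equation}
P=\frac{y'}{y^2}=\frac{\epsilon H}{a\phi^2},\qquad G=y\mu+y^2Q=\frac{\phi\,(\eta+2\phi C_s^2)}{2\epsilon aH^3}.
\label{PG}
\end{equation}
Let $M=\int_{-\infty}^N\mu\,dN$. The growing mode, normalized by $T\to1$ and $\zeta\to1$ as $a\to0$, solves
\begin{equation}
T(N)=1-k^2\int_{-\infty}^N dN_1\,P(N_1)\int_{-\infty}^{N_1}dN_2\,e^{-k^2[M(N_1)-M(N_2)]}\,G(N_2)\,T(N_2).
\label{volt}
\end{equation}
As $a\to0$, both $\mu$ and $P\int|G|$ are $O((aH)^{-2})$, so they are integrable in $N$. The $j$-th term of the iteration series for Equation \eqref{volt} is bounded by
\begin{equation}
\frac1{j!}\Big(k^2\int_{-\infty}^N P\int_{-\infty}^{N_1}|G|\Big)^j .
\label{major}
\end{equation}
For complex $k$ the same bound holds with $k^2$ replaced by $|k|^2e^{|k|^2M}$. Hence the growing mode exists and is an entire function of $k$.

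By a \emph{node} we mean a zero of $T$ as a function of time. We call a model \emph{free of oscillations} if $T>0$ for all $k$ and $N$.

Nodes leave permanent zeros in the spectrum. Indeed, let $\vartheta(k,N)$ be the continuous polar angle of $(T,U)$, with $\vartheta\to0$ as $a\to0$. Whenever $T=0$, Equation \eqref{T} gives $\vartheta'=P>0$. If the mode $k$ has had $j\ge1$ nodes by the time $N$, then $\vartheta(k,N)\ge(j-\frac12)\pi$, whereas $\vartheta(0,N)=0$. By continuity, the spectrum at time $N$ has at least $j$ zeros in $(0,k]$.

We shall also use Sturm's comparison theorem \cite{hartman}. An equation $Y_{xx}+f_1Y_x+f_0Y=0$ has the normal form
\begin{equation}
Z_{xx}+\Omega Z=0,\qquad Z=Ye^{\frac12\int f_1dx},\qquad \Omega=f_0-\tfrac14f_1^2-\tfrac12\partial_xf_1 .
\label{normal}
\end{equation}
On a closed interval of length $l$, a nonzero solution has at least $\lfloor\omega l/\pi\rfloor$ zeros if $\Omega\ge\omega^2$, and at most $1+\omega l/\pi$ zeros if $\Omega\le\omega^2$.

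\subsection{Critical viscosity}

We introduce three functions of time which do not depend on $k$:
\begin{equation}
S=\int_{-\infty}^NG\,dN,\qquad D=\frac{\mu}{P}-S,\qquad \ell^2=\int_{-\infty}^NPS\,dN .
\end{equation}
Before the first node, $w=U/(k^2T)$ satisfies
$$w'=G+k^2w\,(Pw-\mu),\qquad T=\exp\Big(-k^2\int_{-\infty}^NPw\,dN\Big).$$
The difference $v=w-S$ vanishes at $N=-\infty$, and its equation factorizes:
\begin{equation}
v'=k^2P\,(v+S)(v-D).
\label{ric}
\end{equation}
Write the right side as $k^2P(v+S-D)v-k^2PSD$. The coefficient $P(v+S-D)=Pw+PS-\mu$ is integrable at $-\infty$, so
\begin{equation}
v(N)=-k^2\int_{-\infty}^N (PSD)(N_1)\,\exp\Big(k^2\int_{N_1}^N(Pw+PS-\mu)\Big)\,dN_1 .
\label{sign}
\end{equation}
There are three consequences.

First, let $G\ge0$ and $D\ge0$. Then $w\le S$ by Equation \eqref{sign}, and $w\ge0$ by the second of Equations \eqref{T}. Thus $T$ cannot reach zero, and
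\begin{equation}
e^{-k^2\ell^2}\le T\le1\qquad\text{for all $k$ and $N$.}
\label{twosided}
\end{equation}

Second, let $D<0$ on an initial interval $(-\infty,N_0]$. There $S=\mu/P-D>0$, so $v\ge0$ and $v'\ge k^2P(v^2+S|D|)$. On $[N_0-1,N_0]$ this gives $v'\ge c_0k^2(1+v^2)$, with $c_0>0$ independent of $k$. For $c_0k^2>\pi/2$ the function $v$ cannot stay finite on that interval. Hence every sufficiently large $k$ has a node.

Third, let $D\equiv0$. Then $v\equiv0$ and $T=e^{-k^2M}$. By Equation \eqref{PG}, the condition $(\mu/P)'=G$ is equivalent to $(\mu/(Py))'=yQ$, which can be integrated for the viscosity. Any given history $\bar p(\rho)$ is produced by a fluid of viscosity $\xi(\rho)$ if we take $p=\bar p+\sqrt{3\rho}\,\xi$. We obtain the following exact solution.

\medskip\noindent
\textbf{Result 1.} \emph{For every expansion history with $C_s^2\ge0$, the non-negative viscosity}
\begin{equation}
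\xi_c=\frac{2\epsilon^2a^2H^3}{\phi}\int_{-\infty}^N\frac{\phi\,C_s^2}{\epsilon a^2H^2}\,dN
\label{xic}
\end{equation}
\emph{gives, at all wavenumbers and times,}
\begin{equation}
T=\exp\Big(-k^2\int_0^t\frac{\xi_c\,dt}{a^2(\rho+\bar p)}\Big).
\end{equation}

We next turn the sign of $D$ into a local condition on the fluid. We have $\mu/P=\eta\phi^2/(2\epsilon^2aH^3)$ and $D(-\infty)=0$. Differentiation gives
$$D'=\frac{\phi^2E}{2\epsilon^2aH^3},\qquad
E=\eta'+\eta\Big(\frac{2\phi'}{\phi}-\frac{2\epsilon'}{\epsilon}-1+3\epsilon-\frac\epsilon\phi\Big)-2\epsilon C_s^2 .$$
Substituting Equation \eqref{ids} and the equation for $\phi$, we get
\begin{equation}
E=\eta\Big(\frac{\epsilon}{\phi}+3-\epsilon+6C_s^2\Big)-2\epsilon\,p_\rho .
\label{E}
\end{equation}

Assume now that $p\le0$, $p_\rho\ge0$ and $\xi_\rho\le0$. Equation \eqref{defs} gives
$$2\epsilon\le3-3\eta\le3,\qquad C_s^2\ge-\eta/2 .$$
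Since $y'=\frac{\epsilon}{1+\epsilon}(a/H)'\le\frac35(a/H)'$, we also have $\phi\le3/5$. It follows that $\eta+2\phi C_s^2\ge\eta(1-\phi)\ge0$, so $G\ge0$. The bracket in Equation \eqref{E} is at least
$$\tfrac53\epsilon-\epsilon+(3-3\eta)\ge\tfrac83\epsilon .$$
Therefore $E\ge2\epsilon\,(\frac43\eta-p_\rho)$. If the right side is non-negative, then $D\ge0$ and Equation \eqref{twosided} applies. This proves the main criterion.

\medskip\noindent
\textbf{Result 2.} \emph{Let $p\le0$, $dp/d\rho\ge0$ and $d\xi/d\rho\le0$ along the solution. If}
\begin{equation}
\xi\ \ge\ \frac34\,H\,\frac{dp}{d\rho}
\label{crit}
\end{equation}
\emph{at all times, then the model is free of oscillations and $e^{-k^2\ell^2}\le T\le1$.}

\medskip
For $p=0$ the condition is automatic. This proves the absence of oscillations seen numerically in \cite{hvz} for purely viscous fluids with $m\le0$.

\subsection{Oscillations in the three models}

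\subsubsection{Case (I): Model 1}

Here $p_\rho/\eta=\alpha(1-\beta)/\beta$ is constant. Condition \eqref{crit} is therefore the same as $\beta\ge\beta_c$, where
\begin{equation}
\beta_c=\frac{3\alpha}{4+3\alpha}.
\end{equation}
For the converse, let $a\to0$. Then $\epsilon\to3/2$, $\phi\to3/5$ and $C_s^2\to0$, and Equation \eqref{E} gives
$$\frac E\eta\ \longrightarrow\ 4-\frac{3\alpha(1-\beta)}{\beta}.$$
This limit is negative when $\beta<\beta_c$. In that case $D<0$ on an initial interval, and all large $k$ have nodes. We have shown the following.

\medskip\noindent
\textbf{Result 3.} \emph{Model 1 is free of oscillations if and only if $\beta\ge3\alpha/(4+3\alpha)$, that is, $\xi_0\ge\sqrt3\,\alpha A/4$. In particular, the constant $3/4$ in Equation \eqref{crit} cannot be lowered.}

\medskip
The threshold is $\beta_c=3/11$ for $\alpha=1/2$, and $\beta_c=3/7$ for the original Chaplygin gas. If instead $\gamma=0$ and $m<-\alpha-\frac12$, then $\eta/b\to0$ and $E/b\to-3\alpha$ as $a\to0$. Nodes are then present for every $\xi_0$.

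\subsubsection{Case (II): Model 2}

For $\gamma=0$ and $-\alpha-\frac12<m\le0$, the ratio $\eta/b$ increases with $\rho$. It is enough to check Equation \eqref{crit} at $\rho_*$, where $b+\eta=1$. Thus the condition $\eta_*\equiv\xi(\rho_*)/H_*\ge\beta_c$ excludes oscillations.

For constant $\xi$ and $\alpha=1/2$ we can improve this value and add a bound from the other side. Put
$$u=\frac{H_*}{H}\in(0,1),\qquad \eta=\eta_*u,\qquad b=(1-\eta_*)u^3,\qquad s=1-b-\eta=\tfrac23\epsilon .$$
Equation \eqref{E} and $\phi\le3/5$ give $E\ge\eta(4s+6b)-\frac32bs$. Also $s\le1-u^3\le1/(4u^3)$. For $\eta_*\ge1/9$ we get
$$\frac{E}{(1-\eta_*)us}\ \ge\ \frac{4\eta_*}{1-\eta_*}+24\eta_*u^6-\frac32u^2\ \ge\ \frac14+\frac14+\frac83u^6-\frac32u^2\ >\ 0 .$$
The last step is the arithmetic--geometric mean inequality, which bounds the three positive terms below by $3\cdot6^{-1/3}u^2$. Hence $D\ge0$ and Equation \eqref{twosided} holds.

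For small $\eta_*$ we use $u$ as the time variable, with $u'=\epsilon u$. Equation \eqref{Y} becomes
$$Y_{uu}+\Big(L\eta u-\frac{2}{3us}\Big)Y_u+L(b-\eta)Y=0,$$
where
$$L=\frac{k^2}{2\epsilon^2a^2H_*^2},\qquad \frac{d\ln L}{du}=\frac{6b+2\eta-4/3}{us}.$$
Its normal form \eqref{normal} has
\begin{equation}
\Omega=L\Big(b-\eta-\frac{2b\eta}{s}\Big)-\frac{L^2\eta^2u^2}{4}+\frac{12b+6\eta-4}{9u^2s^2}.
\label{Om2}
\end{equation}
Let $\eta_*\le1/40$ and $0.5\le u\le0.8$. Then $s\ge0.99-u^3\ge0.478$, and
$$us\ge0.38,\qquad b\ge0.975\,u^3,\qquad \eta\le0.1\,u^3,\qquad 2\eta/s\le0.084 .$$
So the bracket in Equation \eqref{Om2} is at least $0.79u^3$, and the last term exceeds $-3.1$. Moreover,
$$|6b+2\eta-6u^3|\le0.04,\qquad \int_{0.5}^{0.8}\big|6u^3-\tfrac43\big|\,du<0.19 .$$
The total variation of $\ln L$ on the interval is thus below $0.202/0.38<\ln2$. We can therefore choose $k$ so that $2000\le L\le4000$ throughout. Then $1000\le Lu\le3200$, and
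$$\Omega\ \ge\ u^2\,(Lu)\Big(0.79-\frac{Lu}{6400}\Big)-3.1\ >\ 150\ >\ \Big(\frac{\pi}{0.3}\Big)^2 .$$
By Sturm's theorem this mode has a node. Together the two estimates give the following.

\medskip\noindent
\textbf{Result 4.} \emph{Model 2 with $\alpha=1/2$ is free of oscillations if $\xi\ge H_*/9$. It has oscillations if $\xi\le H_*/40$.}

\subsubsection{Case (III): Model 3}

For $\gamma>0$ and any $m\le0$, Equation \eqref{E} gives $E\to-3\gamma(1+\gamma)$ as $a\to0$. Nodes therefore occur however large $\xi_0$ is.

For constant $\xi$ we can count them. In conformal time $\tau=\int_0^tdt/a$, Equation \eqref{Y} is
\begin{equation}
Y_{\tau\tau}+\big[k^2\nu-\partial_\tau\ln(\epsilon a^2)\big]Y_\tau+k^2C_s^2\,Y=0,\qquad \nu=\frac{\xi}{a(\rho+\bar p)} .
\end{equation}
As $\tau\to0$ we have $aH\sim2/[(1+3\gamma)\tau]$, $C_s^2\to\gamma$ and
$$\nu\sim\nu_0\tau^r,\qquad r=\frac{4+6\gamma}{1+3\gamma}>2,$$
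which defines the constant $\nu_0>0$. By Equations \eqref{ids} and \eqref{mcgeps}, $\partial_\tau\nu=O(\tau^{r-1})$ and $\partial_\tau^j\ln(\epsilon a^2)=O(\tau^{-j})$ for $j=1,2$. Up to any fixed time $\tau_0$, the normal form thus has
$$\Omega=k^2\big[C_s^2+O(\tau^{r-1})\big]-\tfrac14k^4\nu^2+O(\tau^{-2}),$$
with constants independent of $k$.

Define $\tau_k$ by $k\nu_0\tau_k^r=2\sqrt\gamma$, and put $x=\tau/\tau_k$ and $K=\sqrt\gamma\,k\tau_k$. As $k\to\infty$, we have $\tau_k\to0$ and $K\to\infty$. Fix a small $x_0>0$ and divide $(0,\tau_0]$ into four parts.
\begin{enumerate}
\item For $k\tau\le c_1$, Equation \eqref{major} gives $|T-1|\le e^{Ck^2\tau^2}-1$. There is no node if the constant $c_1$ is small.
\item For $c_1/k\le\tau\le x_0\tau_k$ we have $\Omega\le Ck^2$. There are at most $1+C'x_0K$ nodes, with $C'$ independent of $x_0$.
\item For $x_0\le x\le2$ we have $\tau_k^2\Omega=K^2[1-x^{2r}+o(1)]$ uniformly. Sturm's theorem on a fine partition bounds the number of nodes by upper and lower Riemann sums. This number is $\frac K\pi\big[\int_{x_0}^1\sqrt{1-x^{2r}}\,dx+o(1)\big]$.
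\item For $x\ge2$ and large $k$, the $k^4$ term makes $\Omega<0$. There is at most one node.
\end{enumerate}
Letting $k\to\infty$ and then $x_0\to0$, we get the counting law.

\medskip\noindent
\textbf{Result 5.} \emph{In Model 3, for every $\xi>0$, the number of nodes up to any fixed time satisfies}
\begin{equation}
\mathcal N(k)\ \sim\ \frac{\sqrt\gamma}{\pi}\Big(\frac{2\sqrt\gamma}{\nu_0}\Big)^{1/r}\Big(\int_0^1\sqrt{1-x^{2r}}\,dx\Big)\;k^{\frac{3(1+\gamma)}{4+6\gamma}},\qquad k\to\infty .
\end{equation}
\emph{At every time the power spectrum has infinitely many zeros.}

\subsection{Small-scale spectrum of Models 1 and 2}

We now find what remains of the potential at large $k$. Put $n=\frac52-3m$ and $\Theta=C_s^2/\eta$, and let $\Theta_0$ be the limit of $\Theta$ as $a\to0$. In that limit $P$ is asymptotic to a multiple of $a^{-5/2}$, and
$$\mu\sim nM_0a^n,\qquad M_0=\frac{\sqrt3\,\xi_0\,\rho_m^{m-3/2}}{n},\qquad \frac{PG}{\mu}\to\frac52+3\Theta_0\equiv n\sigma .$$
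Let $k\to\infty$ at fixed $x=k^2M_0a^n$. By Equation \eqref{major}, dominated convergence applies to the series for Equation \eqref{volt}. Hence $T$ converges, together with its first derivative, to the regular solution of
$$xT_{xx}+(c+x)T_x+\sigma T=0,\qquad c=1+\frac{5}{2n}.$$
This solution is ${}_1F_1(\sigma;c;-x)$, the function found by Blas et al.\ \cite{blas}. Assume that $c-\sigma$ is not zero or a negative integer. For large $x$ the function behaves as $\Gamma(c)x^{-\sigma}/\Gamma(c-\sigma)$, and $d\ln|T|/d\ln x\to-\sigma$ \cite{dlmf}.

We must carry this solution from the matter era to a fixed late time $N_0$. With $g=Y'/Y$ and $f=g+2\epsilon\Theta$, Equation \eqref{Y} gives
$$f'=-k^2\mu f+\Big[\frac{y''}{y'}\,g-g^2+(2\epsilon\Theta)'\Big].$$
For $N\le N_0$ we have $k^2\mu\ge c_2x$ with $c_2>0$, and the bracket is bounded by a constant $C$ as long as $|f|\le1$. Fix a large $X>C/c_2$. At $x=X$ the limit above gives $|f|<1$ for large $k$. The inequality $|f|'\le C-c_2x|f|$ then keeps $|f|\le1$ up to $N_0$. Dividing it by $x$ and integrating by parts gives
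$$c_2\int|f|\,dN\le\frac{1+C/n}{X}.$$
Since $2\epsilon\,dN=-d\ln\rho$, it follows that
$$Y(N_0)=Y_X\,\exp\Big(-\int_{\rho(N_0)}^{\rho_X}\Theta\,d\ln\rho+O(1/X)\Big),$$
where the subscript $X$ denotes values at $x=X$. Now use $y_X\sim\frac35a_X/H_X$ and $\rho_X\sim\rho_ma_X^{-3}$. Letting $k\to\infty$ and then $X\to\infty$, we get at every fixed time
\begin{equation}
\Phi\ \sim\ \frac{3\,\Gamma(c)}{5\,\Gamma(c-\sigma)}\,\frac{(M_0k^2)^{-\sigma}}{a}\Big(\frac{\rho}{\rho_m}\Big)^{\Theta_0+1/2}\exp\Big(-\int_\rho^\infty(\Theta-\Theta_0)\,d\ln\rho\Big).
\label{tail}
\end{equation}

In Model 1, $\Theta=\alpha/\beta$ and $c-\sigma=1-\beta_c/\beta$. The coefficient in Equation \eqref{tail} changes sign at $\beta_c$, which is an independent check of Result 3. The value $\beta_c$ can thus be anticipated from the matter-era solution of \cite{blas}. Result 2 is what shows that no node appears at any later time or on any other scale.

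In Model 2, $\Theta=\alpha b/\eta-\frac12$, $\sigma=2/5$ and $c=2$, so
\begin{equation}
\Phi\ \sim\ \frac{3}{5\,\Gamma(8/5)\,a}\Big(\frac{5\rho_m^{3/2}}{2\sqrt3\,\xi\,k^2}\Big)^{2/5}\exp\Big(-\frac{2\alpha}{1+2\alpha}\,\frac b\eta\Big).
\end{equation}
The power $k^{-4/5}$ agrees with the viscous matter-era formula of \cite{blas}, and the exponential is the accumulated effect of the Chaplygin pressure. Since $T$ is analytic in $k$, the spectrum of Model 2 has only finitely many zeros at any given time. Table \ref{tab} collects the classification.

\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Equation of state} & \textbf{Viscosity} $\xi_0\rho^m$ & \textbf{Free of oscillations?}\\ \hline
$\gamma>0$ & $m\le0$ & never\\ \hline
$\gamma=0$ & $m<-\alpha-\frac12$ & never\\ \hline
$\gamma=0$ & $m=-\alpha-\frac12$ & if and only if $\beta\ge3\alpha/(4+3\alpha)$\\ \hline
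$\gamma=0$ & $-\alpha-\frac12<m\le0$ & yes if $\xi(\rho_*)/H_*\ge3\alpha/(4+3\alpha)$\\ \hline
$\gamma=0$, $\alpha=\frac12$ & $m=0$ & yes if $\xi\ge H_*/9$, no if $\xi\le H_*/40$\\ \hline
\end{tabular}
\caption{Removal of the acoustic oscillations in the viscous MCG.}
\label{tab}
\end{table}

\section{Hubble and deceleration parameters}

The deceleration parameter follows from Equation \eqref{mcgeps}:
\begin{equation}
q=-1+\frac{1+z}{H}\frac{dH}{dz}=\epsilon-1=\frac{1+3\gamma}{2}-\frac32\,(b+\eta).
\end{equation}
It decreases strictly from $(1+3\gamma)/2$ to $-1$, while $H$ decreases to $H_*$. Each model therefore has exactly one transition from deceleration to acceleration. The formula for $q(z)$ in Section 5 of \cite{thakre} has the opposite sign in front of $dH/dz$, which accounts for the absence of a transition reported there.

In Model 1 the transition occurs at $(1+z)^{3(1+\alpha)}=2B/\rho_m^{1+\alpha}$. Neither this redshift nor $H(z)$ depends on $\beta$. Hubble and supernova data thus cannot tell on which side of the threshold the fluid lies. In Model 2 the node found for $\xi\le H_*/40$ occurs while $s\ge0.478$, that is, while $q>-0.29$. It has already left a zero in the spectrum if the present value satisfies $q_0\le-0.29$.

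\section{Stability analysis}

The sign of $C_s^2$ does not decide the stability of a viscous fluid. In Model 2 with $\eta_*>2\alpha/(1+2\alpha)$, we have $C_s^2=\alpha b-\eta/2<0$ at all times. Yet Equation \eqref{crit} holds, so $0<\Phi\le3/5$ for the growing mode at every wavenumber.

We next ask how much growth viscosity can preserve when $C_s^2>0$. Fix such an expansion history, so that $y$ and $Q>0$ are fixed. Allow an arbitrary law $\xi(\rho)\ge0$, with $p=\bar p+\sqrt{3\rho}\,\xi$. Let $(Y_i,\zeta_i)$ be the inviscid growing mode, and let $N_k$ be the first zero of $\zeta_i$, or infinity if there is none. Define
\begin{equation}
\bar Y(N)=Y_i\big(\min(N,N_k)\big).
\end{equation}
This is the inviscid mode frozen at its first maximum.

Let $N_1$ be the first zero of $\zeta$ for the viscous mode. For $N<\min(N_1,N_k)$ both $Y$ and $Y_i$ are positive, and Equation \eqref{Y} gives
$$(\zeta Y_i-\zeta_iY)'=-k^2\mu\,\zeta Y_i\le0 .$$
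The bracket vanishes at $N=-\infty$, so $\zeta/Y\le\zeta_i/Y_i$. It follows that $N_1\le N_k$, and that $Y\le Y_i$ up to $N_1$. After $N_1$ we have $(e^{k^2M}\zeta)'=-k^2Qe^{k^2M}Y$, so $Y$ decreases until its first node. Therefore $Y\le\bar Y$ up to the first node.

To continue past the nodes, we define
\begin{equation}
\mathcal E=Y^2+\frac{R\,\zeta^2}{k^2},\qquad R=\frac{y'}{Q}=\frac{\epsilon^2a^4}{C_s^2},\qquad\text{so that}\qquad \mathcal E'=\Big(\frac{R'}{k^2}-2\mu R\Big)\zeta^2 .
\label{energy}
\end{equation}
If $R'\le0$, then $Y^2\le\mathcal E(N_1)=Y(N_1)^2$ for $N\ge N_1$. Hence $|Y|\le\bar Y$ at all times.

This bound cannot be improved. For $N\le N_k$ it is attained by $\xi=0$. For $N>N_k$ take $\xi=\lambda\hat\xi$, where $\hat\xi$ is smooth, vanishes up to $N_k$ and is positive afterwards. Then
$$\zeta(N)=-k^2\int_{N_k}^Ne^{-k^2[M(N)-M(N_2)]}\,(QY)(N_2)\,dN_2 .$$
Gronwall's inequality bounds $Y$ on finite intervals, uniformly in $\lambda$. By dominated convergence, $\zeta\to0$ and $Y\to\bar Y$ as $\lambda\to\infty$.

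We apply this to the Chaplygin history \eqref{gcg}, for which $C_s^2=\alpha(1-\frac23\epsilon)$. Equation \eqref{ids} gives
\begin{equation}
\frac{R'}{R}=2\epsilon(1+\alpha)-2-6\alpha\ \le\ 1-3\alpha .
\label{Rp}
\end{equation}
Put $n=4+3\alpha$ and $\omega=5/(2n)$. As $a\to0$ the sound horizon $\int C_s\,d\tau$ is asymptotic to $r_0a^{n/2}$, where
$$r_0=\frac2n\Big(\frac{3\alpha B}{\rho_m^{2+\alpha}}\Big)^{1/2}.$$
Let $k\to\infty$ at fixed $x=kr_0a^{n/2}$. As in Section 4.4, the inviscid transfer function converges with its first derivative to the regular solution of
$$xT_{xx}+(1+2\omega)T_x+xT=0,$$
which is $\Gamma(1+\omega)(2/x)^\omega J_\omega(x)$. Thus $Y_i$ is asymptotically proportional to $x^\omega J_\omega(x)$, whose derivative is $x^\omega J_{\omega-1}(x)$. Let $x_1$ be the first positive zero of $J_{\omega-1}$. This zero is simple, so the value of $x$ at $N_k$ tends to $x_1$. At every fixed time we get
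\begin{equation}
\bar Y\ \sim\ \frac35\sqrt{\frac{3}{\rho_m}}\;\Gamma(1+\omega)\,(2x_1)^\omega J_\omega(x_1)\;(r_0k)^{-5/(4+3\alpha)} .
\label{env}
\end{equation}

For $\alpha\ge1/3$, Equation \eqref{Rp} gives $R'\le0$, and the bound $|Y|\le\bar Y$ applies. For $\alpha<1/3$, Equations \eqref{energy} and \eqref{Rp} give $\mathcal E'\le(1-3\alpha)\mathcal E$. With $a_1=e^{N_1}$ we have $Y(N_1)\le y(N_1)=O(a_1^{5/2})$ and $a_1\le e^{N_k}=O(k^{-2/n})$. At a fixed time, therefore,
$$|Y|\le Y(N_1)\,(a/a_1)^{(1-3\alpha)/2}=O(a_1^{n/2})=O(k^{-1}).$$
This proves the last result.

\medskip\noindent
\textbf{Result 6.} \emph{Consider all fluids \eqref{fluid} that have the Chaplygin expansion history \eqref{gcg}. For $1/3\le\alpha\le1$, at every wavenumber and time,}
\begin{equation}
\sup_{\xi(\rho)\ge0}|T|=\frac{\bar Y}{y}.
\end{equation}
\emph{By Equation \eqref{env}, this supremum falls as $k^{-5/(4+3\alpha)}$. For $0<\alpha<1/3$ the same formula holds among the laws for which the mode has had no node, and $T=O(k^{-1})$ uniformly among all laws.}

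\medskip
For $\alpha=1/2$ the power spectrum is thus suppressed at least as $k^{-20/11}$, even if the viscosity law is tuned separately for each wavenumber.

\section{Conclusion}

In this work we have studied the linear growth of structure in a bulk viscous Chaplygin gas without a sub-horizon or matter-era approximation. The factorization \eqref{ric} controls all wavenumbers at once through one function of time. It gives the criterion $\xi\ge\frac34H\,dp/d\rho$ with its optimal constant, the threshold $3\alpha/(4+3\alpha)$, and an exactly Gaussian transfer function for every history with $C_s^2\ge0$.

For the constant viscosity model of \cite{thakre}, the outcome depends on $\gamma$. When $\gamma=0$, a viscosity $\xi\ge H_*/9$ removes every zero of the spectrum. When $\gamma>0$, which is the sign of all the best-fit values reported there, infinitely many zeros remain for every $\xi$. Removing the zeros is also not enough to recover cold dark matter growth, because on a Chaplygin background the transfer function tends to zero on small scales for every viscosity law.

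These results concern linear scalar perturbations of a single fluid in Eckart theory, and no fit to data has been made. For constant viscosity with $\gamma=0$ and $\alpha=1/2$, the range $1/40<\xi/H_*<1/9$ remains undecided. Future work could include baryons, which continue to cluster after the dark fluid stops \cite{beca}, and a finite relaxation time, which is needed because first-order theories of this type are acausal \cite{hl}.

\section*{Data Availability statement}
The study is analytical, and no data were generated or analysed.

\end{document}
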